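\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb,amsmath}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\title{A proof of Enomoto's conjecture on disjoint cycles\\ through prescribed vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enomoto conjectured in 2001 that if a graph of order $n\ge 4k-1$ has minimum degree at least
$\lfloor\sqrt{n+9k^2/4-4k+1}+3k/2-1\rfloor$, then any $k$ of its vertices lie on $k$ vertex-disjoint cycles,
one on each. Ishigami and Jiang confirmed this when $n$ is at least a constant times~$k^2$.

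We prove the conjecture for all $n$ and $k$. The degree bound cannot be lowered for any $n\ge 4k-1$.
\end{abstract}

\section{Introduction}

By the theorem of Corr\'adi and Hajnal~\cite{CH}, a graph with at least $3k$ vertices and minimum degree at
least $2k$ has $k$ vertex-disjoint cycles. Many later results ask in addition that the cycles pass through
given parts of the graph; see the surveys of Gould~\cite{Gould} and of Chiba and Yamashita~\cite{CY}. For
instance, Egawa, Faudree, Gy\H{o}ri, Ishigami, Schelp and Wang~\cite{edges} found sharp degree conditions for
disjoint cycles through $k$ given independent edges.

Suppose instead that $k$ \emph{vertices} are given, and that each is to lie on a cycle of its own. Now no
degree condition depending on $k$ alone can suffice. Even a single vertex of degree $d$ may lie on no cycle,
since its edges may be bridges to $d$ cliques of order $d+1$. This suggests a threshold close to $\sqrt n$ for
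graphs of order $n$, and Enomoto proposed an exact formula for it. Set
\[
f(n,k)\coloneqq\left\lfloor\sqrt{n+\tfrac94k^2-4k+1}+\tfrac32k-1\right\rfloor .
\]

\begin{conjecture}[Enomoto~\cite{Enomoto}; see also~\cite{IJ}]\label{conj}
Let $k\ge1$, and let $G$ be a graph of order $n\ge 4k-1$ with $\delta(G)\ge f(n,k)$. For any distinct vertices
$x_1,\dots,x_k$ of $G$, there are vertex-disjoint cycles $C_1,\dots,C_k$ in $G$ with $x_i\in V(C_i)$ for all $i$.
\end{conjecture}

The formula is easier to read when solved for $n$. We have $f(n,k)\ge 3k-1$ for $n\ge 4k-1$, and squaring shows
that for every integer $d\ge 3k-2$,
\begin{equation}\label{eq:f}
d\ge f(n,k)\quad\Longleftrightarrow\quad n<(d+1)(d-3k+3)+k .
\end{equation}
For completeness, here is an example showing that the conjectured bound cannot be lowered. Let $d=f(n,k)-1$ and
$t=d-3k+2\ge0$. By~\eqref{eq:f}, we can divide $n-k$ vertices into disjoint cliques $Q_0,\dots,Q_t$, each of
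order at least $d+1$. Add a clique $X$ of order $k$. Join all of $X$ to a fixed set of $2k-1$ vertices of
$Q_0$, and to one fixed vertex in each of $Q_1,\dots,Q_t$. This graph has minimum degree $d$. A cycle with
exactly one vertex in $X$ uses two of the $2k-1$ chosen vertices of $Q_0$, so there are no $k$ disjoint such
cycles.

Conjecture~\ref{conj} has been verified at the two ends of the range of $n$. Egawa, Enomoto, Faudree, Li and
Schiermeyer~\cite{EEFLS} determined the minimum degree that forces a $2$-factor with $k$ cycles, each containing
one of the given vertices. Their bound is $3k-1$ for $4k\le n\le 6k-3$, which agrees with $f(n,k)$, but it is
$n/2$ for larger $n$. Ishigami and Jiang~\cite{IJ} proved the conjecture for $n\ge c_0k^2$, where $c_0$ is an
absolute constant, and showed that in this range all the cycles can be taken to have length at most six. To
our knowledge, the conjecture has remained open between these linear and quadratic bounds.

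Here we settle all cases. In view of~\eqref{eq:f}, Conjecture~\ref{conj} is the case $d=f(n,k)$ of the following
theorem.

\begin{theorem}\label{thm:main}
Let $k\ge 1$ and $d\ge 3k-1$ be integers, and let $G$ be a graph with $\delta(G)\ge d$ and fewer than
$(d+1)(d-3k+3)+k$ vertices. For any distinct vertices $x_1,\dots,x_k$ of $G$, there are vertex-disjoint cycles
$C_1,\dots,C_k$ in $G$ with $x_i\in V(C_i)$ for all $i$.
\end{theorem}

\noindent Thus $f(n,k)$ is the exact threshold for every $k\ge1$ and $n\ge 4k-1$. Our proof does not bound the
lengths of the cycles, and we do not know whether length at most six can be achieved throughout this range.

\paragraph*{Notation and Terminology.}
Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. We write $N_K(v)$ and $d_K(v)$ for the neighborhood and
the degree of $v$ in a graph $K$, and $|K|$ for the number of \emph{vertices} of $K$, also when $K$ is a path.
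Every path has a first and a last vertex, which may coincide. A set of vertices is \emph{connected} if it
induces a connected subgraph.

An \emph{end-block} of $K$ is a block $B$ containing at most one cut vertex of $K$. Its \emph{interior}
$B^\circ$ is the set of its vertices that are not cut vertices of $K$. All neighbors of a vertex of $B^\circ$ lie
in $B$. If $B$ contains no cut vertex, then it is a component of $K$. If it contains a cut vertex $w$, then a
path can enter or leave $B^\circ$ only through $w$, and the component containing $B$ has another end-block.

Besides K\H{o}nig's theorem on matchings and vertex covers in bipartite graphs, we use two published results.

\begin{theorem}[Dirac~\cite{Dirac}]\label{thm:dirac}
Every connected graph $K$ has a path with at least $\min\{|K|,2\delta(K)+1\}$ vertices. Every graph $K$ with
$|K|\ge3$ and $\delta(K)\ge |K|/2$ has a Hamiltonian cycle.
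\end{theorem}

\begin{theorem}[Bondy and Jackson~\cite{BJ}]\label{thm:BJ}
Let $u,v$ be distinct vertices of a $2$-connected graph $B$ with $|B|\ge4$. If all vertices other than $u$ and
$v$, with at most one exception, have degree at least $q$, then $B$ has a path from $u$ to $v$ with at least
$q+1$ vertices.
\end{theorem}

Let $B$ be an end-block of $K$. A path $R$ with first vertex $y$ and last vertex in $B^\circ$ is
\emph{$B$-maximal} if it is a longest path from $y$ to $B^\circ$ and, in case $y\in B^\circ$, also a longest
among all paths of $K$ starting at $y$. Let $Z(R)$ be the set of last vertices of the paths that start at $y$
and have vertex set $V(R)$. We need the following form of P\'osa's rotation argument~\cite{Posa}.

\begin{observation}\label{obs}
If $R$ is $B$-maximal, then every $z\in Z(R)$ satisfies $z\in B^\circ$, $N_K(z)\subseteq V(R)$ and
$|Z(R)|\ge d_K(z)$.
\end{observation}
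\begin{claimproof}
Let $R'$ be a path from $y$ to $z$ with vertex set $V(R)$. Suppose first that $y\notin B^\circ$. Then $B$
contains a cut vertex $w$, and $R'$ enters $B^\circ$ through $w$ and cannot leave it again. So $z\in B^\circ$. A
neighbor of $z$ outside $R'$ would lie in $B^\circ$ and give a longer path from $y$ to $B^\circ$.

Suppose now that $y\in B^\circ$. Then $N_K(z)\subseteq V(R)$ by maximality. Both ends of $R$ lie in $B^\circ$, so
$R\subseteq B$. A cut vertex in $B$ has a neighbor outside $B$, and hence $z\in B^\circ$.

Finally, for $v\in N_K(z)$, follow $R'$ from $y$ to $v$, move to $z$, and follow $R'$ backwards to the
successor of $v$. This shows that the successors on $R'$ of all neighbors of $z$ belong to $Z(R)$.
\end{claimproof}

\section{Proof of Theorem\texorpdfstring{~\ref{thm:main}}{ 1}}

We look for disjoint paths in $G-\{x_1,\dots,x_k\}$, the $i$th of which joins two neighbors of $x_i$. When the
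neighborhoods all coincide, this is the packing problem solved by Gallai~\cite{Gallai}. To handle different
neighborhoods, we partition the graph into paths and scan them greedily. The scan succeeds unless many of the
paths end in a vertex with few neighbors on earlier paths. We then show that, for a suitable partition, this
would require too many vertices. The counting uses the familiar fact that a longest path has long gaps between
its attachments to a block outside it; compare Fan's work on longest cycles~\cite{Fan}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that the required cycles do not exist. Set $t\coloneqq d-3k+2\ge1$ and
$H\coloneqq G-\{x_1,\dots,x_k\}$, so that
\begin{equation}\label{eq:H}
d=3k+t-2\qquad\text{and}\qquad |H|<(t+1)(d+1).
\end{equation}
For $i\in[k]$, let $N_i\coloneqq N_G(x_i)\cap V(H)$. We call the elements of $[k]$ \emph{colors}, and say that
the vertices of $N_i$ \emph{have color $i$}. Let $A(v)$ be the set of colors of $v\in V(H)$; it may be empty or
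contain several colors. We have
\begin{equation}\label{eq:deg}
|N_i|\ge d-k+1=2k+t-1\qquad\text{and}\qquad d_H(v)\ge d-|A(v)|.
\end{equation}
A connected set in $H$ with two vertices of color $i$ yields a cycle through $x_i$. Hence
\begin{equation}\label{eq:no}
\text{$H$ has no disjoint connected sets $S_1,\dots,S_k$ with $|S_i\cap N_i|\ge2$ for all $i\in[k]$.}
\end{equation}

If $k=1$, then the at least $d=t+1$ vertices of $N_1$ lie in different components of $H$. As $d\ge2$, each of
these components has a vertex outside $N_1$, and so has at least $d+1$ vertices. This contradicts~\eqref{eq:H}.
From now on, $k\ge2$.

A \emph{path partition} is a sequence $(P_1,\dots,P_m)$ of paths whose vertex sets partition $V(H)$. We call
$P_h$ \emph{anchored} if its last vertex has at least $k$ neighbors in $V(P_1)\cup\dots\cup V(P_{h-1})$, and
\emph{loose} otherwise.

\begin{claim}\label{c:scan}
Let $(P_1,\dots,P_m)$ be any path partition, and let $T$ be its number of loose paths. There are a non-empty
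set $J\subseteq[k]$ and non-negative integers $r_1,\dots,r_m$ with $\sum_h r_h\le k-1$ such that the following
hold, where $c\coloneqq k-|J|$.
\begin{enumerate}[label=(\roman*)]
\item\label{s1} $T\ge t+1+c$.
\item\label{s2} $|N_i\cap V(P_h)|\le 2r_h+1$ for all $i\in J$ and $h\in[m]$.
\item\label{s3} If $T=t+1$, and some $P_h$ spans a component of $H$ and starts with the edge $uu'$, then
$A(u)\cap A(u')$ is either $\varnothing$ or $[k]$.
\end{enumerate}
\end{claim}
\begin{claimproof}
We scan the paths in the order $P_m,P_{m-1},\dots,P_1$, each from its first vertex to its last. The vertices
scanned so far are kept partitioned into connected sets, each declared \emph{open} or \emph{closed}. An
\emph{assignment} gives distinct colors to the closed sets so that each closed set contains at least two
vertices of the color it receives. A color is \emph{active} if some assignment does not use it. We maintain two
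properties: an assignment exists, and each open set contains at most one vertex of each active color. Initially
there are no sets, and all colors are active.

To scan a vertex $v$, list the open sets containing a neighbor of $v$. If $v$ has a predecessor on its path and
this predecessor lies in an open set, put that set first. Start with $S=\{v\}$ and merge the listed sets into
$S$ one at a time, stopping as soon as $S$ contains two vertices of the same active color. If this never
happens, declare the resulting set $S$ open. Otherwise declare $S$ closed and call $v$ its \emph{top}; the
listed sets that were not merged remain open. The first set on the list, if there is one, is always merged.

Suppose that $S$ is closed because of the active color $i$. An assignment not using $i$ extends to $S$, so an
assignment still exists. Any assignment of the new family restricts to one of the old family, so an inactive
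color never becomes active again. Both properties are therefore maintained.

By~\eqref{eq:no}, at most $k-1$ sets are ever closed. Thus the set $J$ of colors active at the end is non-empty,
and these colors were active throughout. Each closed set was formed as a union of two sets, each with at most
one vertex of any active color. So it contains at most two vertices of each color in $J$.

We next show that at most $T$ sets are open at the end. Let $O$ be such a set, and let $v$ be the vertex of $O$
scanned last. Then $O$ has not changed since $v$ was scanned. If $u$ is a neighbor of $v$ scanned after $v$,
then $O$ was listed for $u$ but not merged. Hence $u$ is a top, and $u$ is not the successor of $v$ on its path.
It follows that $v$ is the last vertex of some $P_h$ and has at most $k-1$ neighbors on $P_1,\dots,P_{h-1}$.
So each final open set contains the last vertex of a loose path, as required.

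Fix $i\in J$ and a final assignment not using $i$. It uses all $c$ colors outside $J$. A closed set that
receives such a color contains at most one vertex of $N_i$: otherwise we could give it color $i$ instead, and
its former color would be active. Consequently,
\begin{equation}\label{eq:count}
2k+t-1\le |N_i|\le 2(k-1)-c+T,
\end{equation}
which proves~\ref{s1}.

Let $r_h$ be the number of tops on $P_h$, so $\sum_h r_h\le k-1$. Cut $P_h$ just after each top. This gives
$r_h$ segments, each contained in a closed set, and a final, possibly empty, segment contained in a set that
was open once $P_h$ had been scanned. This proves~\ref{s2}.

Finally, suppose that $T=t+1$. Then $J=[k]$ and equality holds in~\eqref{eq:count} for every color, so each
closed set contains exactly two vertices of every color. If the vertices $u,u'$ in~\ref{s3} share a color, then
$\{u,u'\}$ is closed when $u'$ is scanned, since no other vertex of their component has been scanned yet. Hence
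both have all $k$ colors.
\end{claimproof}

We now construct a particular path partition. Suppose that $P_1,\dots,P_{h-1}$ have been chosen and do not
cover $H$. Let
\[
U_h\coloneqq V(P_1)\cup\dots\cup V(P_{h-1}),\qquad K_h\coloneqq H-U_h,\qquad o_h(v)\coloneqq|N_H(v)\cap U_h|.
\]
\begin{itemize}
\item If some vertex $v$ of $K_h$ has $o_h(v)\ge k$, fix such a vertex and let $P_h$ be a longest path of $K_h$
with last vertex $v$. Then $P_h$ is anchored.
\item Otherwise, fix an end-block $B_h$ of $K_h$. Let $P_h$ be a longest path of $K_h$ among those having an end
in $B_h^\circ$, directed so that its last vertex lies in $B_h^\circ$. Then $P_h$ is loose and $B_h$-maximal.
\end{itemize}
Let $\Lambda$ be the set of indices of the loose paths, and let $T=|\Lambda|$. Note that $1\in\Lambda$. Take
$J$, $c$ and $r_1,\dots,r_m$ from Claim~\ref{c:scan}; in particular, $0\le c\le k-1$. By~\eqref{eq:deg}, for
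$h\in\Lambda$ and $v\in V(K_h)$,
\begin{equation}\label{eq:K}
d_{K_h}(v)\ge d-|A(v)|-o_h(v)\ge d-k-(k-1)=k+t-1 .
\end{equation}
In particular, every end-block of such a graph $K_h$ is $2$-connected and has at least $k+t$ vertices.

The edges to earlier paths are measured by a single parameter. Let $\nu$ be the largest size of a matching
between $B^\circ$ and $U_h$, over all $h\in\Lambda$ and all end-blocks $B$ of $K_h$. Set
\[
s\coloneqq\min\{\nu,k-1\}\qquad\text{and}\qquad \ell\coloneqq d-k-s+1=2k+t-1-s .
\]
Note that $\ell\ge k+t$.

\begin{claim}\label{c:ends}
Let $h\in\Lambda$, let $B$ be an end-block of $K_h$, and let $R$ be a $B$-maximal path in $K_h$. There is a
non-empty set $Z'\subseteq Z(R)$ such that every $z\in Z'$ satisfies $o_h(z)\le s$ and $|Z'|\ge d-s-|A(z)|$.
\end{claim}
\begin{claimproof}
If $s=k-1$, then $Z'=Z(R)$ works by Observation~\ref{obs} and~\eqref{eq:K}. Otherwise $s=\nu$. By K\H{o}nig's
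theorem, the edges between $B^\circ$ and $U_h$ are covered by sets $Y_1\subseteq B^\circ$ and $Y_2\subseteq U_h$
with $|Y_1|+|Y_2|\le s$. Let $Z'=Z(R)\setminus Y_1$. This set is non-empty, since $|Z(R)|\ge k+t-1>s$. Every
$z\in Z'$ lies in $B^\circ\setminus Y_1$, so $o_h(z)\le|Y_2|\le s$ and
\[
|Z'|\ge d_{K_h}(z)-|Y_1|\ge d-|A(z)|-|Y_2|-|Y_1|\ge d-s-|A(z)|.\qedhere
\]
\end{claimproof}

\begin{claim}\label{c:long}
Let $h\in\Lambda$, and let $B$ be an end-block of $K_h$.
\begin{enumerate}[label=(\roman*)]
\item\label{l1} Let $y$ lie in the component of $K_h$ containing $B$. If $B$ is this whole component, or if
$y\notin B^\circ$, then $K_h$ has a path from $y$ to $B^\circ$ with at least $\ell$ vertices.
\item\label{l2} Every vertex of $K_h$ is the first vertex of a path in $K_h$ with at least $\ell$ vertices.
\item\label{l3} If $k\ge3$, then any two distinct vertices of $B$ are joined by a path in $B$ with at least
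$k+t$ vertices.
\end{enumerate}
\end{claim}
\begin{claimproof}
Under either assumption in~\ref{l1}, a longest path $R$ from $y$ to $B^\circ$ is $B$-maximal. By
Claim~\ref{c:ends}, some $z\in Z(R)$ has $o_h(z)\le s$. Observation~\ref{obs} and~\eqref{eq:K} then give
$|R|\ge d_{K_h}(z)+1\ge d-k-s+1=\ell$.

Each component of $K_h$ is either a single block or has two end-blocks, whose interiors are disjoint.
So~\ref{l2} follows from~\ref{l1}. For~\ref{l3}, note that $|B|\ge k+t\ge4$ and that all but at most one vertex
of $B$ have degree at least $k+t-1$ in $B$, and apply Theorem~\ref{thm:BJ}.
\end{claimproof}

Claim~\ref{c:ends} allows each loose path after the first to lose $s$ vertices from the bound on its order. We
now show that the matching responsible for this loss makes the earlier paths longer.

\begin{claim}\label{c:gain}
There are non-negative integers $g_1,\dots,g_m$ such that the following hold.
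\begin{enumerate}[label=(\roman*)]
\item $|P_h|\ge g_h$ if $P_h$ is anchored.
\item $|P_h|\ge d_{K_h}(z)+1+g_h$ if $P_h$ is loose and $z\in Z(P_h)$.
\item\label{g3} If $s\ge1$, then $\sum_h g_h\ge \ell+(s-1)(k+t)$.
\end{enumerate}
\end{claim}
\begin{claimproof}
If $s=0$, take all $g_h=0$ and use Observation~\ref{obs}. Suppose that $s\ge1$. Choose $j\in\Lambda$, an
end-block $B$ of $K_j$, and a matching $M$ of size $s$ between $B^\circ$ and $U_j$. For $h<j$, let $s_h$ be the
number of edges of $M$ with an end on $P_h$, and let $s_h=0$ for $h\ge j$. Define
\[
g_h\coloneqq\begin{cases}0&\text{if }s_h=0,\\ \ell+(s_h-1)(k+t)&\text{if }s_h\ge1.\end{cases}
\]
Since $\sum_h s_h=s$ and $\ell\ge k+t$, we obtain~\ref{g3}. For $s_h=0$, the other assertions are trivial or
follow from Observation~\ref{obs}.

So fix $h$ with $q\coloneqq s_h\ge1$, and let $y$ be the first vertex of $P_h$. If $P_h$ is anchored, let
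$P=P_h$ and let $z$ be its last vertex. If $P_h$ is loose, take any $z\in Z(P_h)$ and let $P$ be a path from $y$
to $z$ with vertex set $V(P_h)$; recall that $z\in B_h^\circ$. In both cases, $P$ is a longest path of $K_h$
ending at $z$. Moreover, $K_j\subseteq K_h-V(P)$.

Let $u_1,\dots,u_q$ be the ends of $M$ on $P$, in order from $y$ to $z$, and let $y_1,\dots,y_q\in B^\circ$ be
their partners. By Claim~\ref{c:long}\ref{l2}, each $y_i$ is the first vertex of a path $R_i$ in $K_j$ with at
least $\ell$ vertices. At least $\ell$ vertices precede $u_1$ on $P$, since otherwise replacing them by the
reverse of $R_1$ gives a longer path ending at $z$. If $q\ge2$, then $k\ge s+1\ge3$. For $2\le i\le q$, at least
$k+t$ vertices of $P$ lie strictly between $u_{i-1}$ and $u_i$, since otherwise we could replace them by the
path from $y_{i-1}$ to $y_i$ given by Claim~\ref{c:long}\ref{l3}.

Let $W$ consist of the $\ell$ vertices immediately preceding $u_1$ on $P$ and, for each $i\ge2$, the $k+t$
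vertices immediately preceding $u_i$. Then $|W|=g_h$ and $z\notin W$. This settles the anchored case.

In the loose case we have $N_{K_h}(z)\subseteq V(P)$, so it suffices to show that $z$ has no neighbor in $W$.
Suppose that $v\in W$ is such a neighbor. For some $i$, the vertex $v$ precedes $u_i$, and fewer than $\ell$
vertices of $P$ lie strictly between them. Follow $P$ from $y$ to $v$, move to $z$, follow $P$ backwards to
$u_i$, and continue along $R_i$. This gives a path $P'$ in $K_h$ with $|P'|>|P|$.

We check that $P'$ has an end in $B_h^\circ$, which contradicts the choice of $P_h$. This is clear if
$y\in B_h^\circ$. Otherwise $P$ passes through the cut vertex $w$ of $B_h$. The vertices of $P$ before $w$ lie
outside $B_h$, and those after $w$ lie in $B_h^\circ$. As $v\in V(B_h)$ and $u_i$ comes after $v$, we have
$u_i\in B_h^\circ$. The path $R_i$ starts at a neighbor of $u_i$ and avoids $w$. It therefore lies in
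$B_h^\circ$, and so does the last vertex of $P'$.
\end{claimproof}

It remains to account for the edges from the ends of the loose paths to $x_1,\dots,x_k$. For $h\in\Lambda$, let
$Z'_h$ be the set given by Claim~\ref{c:ends} for $R=P_h$. Choose $z_h\in Z'_h$ minimizing
$p_h\coloneqq|A(z_h)\cap J|$. Then $p_h\le k-c$ and $|A(z_h)|\le c+p_h$. Let $\varepsilon\coloneqq2$ if
$k\ge3$, $c=0$ and $s=k-1$, and let $\varepsilon\coloneqq0$ otherwise.

\begin{claim}\label{c:colors}
We have $\sum_{h\in\Lambda}p_h\le 2k-2+\varepsilon$.
\end{claim}
\begin{claimproof}
Let $h\in\Lambda$. Every vertex of $Z'_h\subseteq V(P_h)$ has at least $p_h$ colors in $J$. So
Claim~\ref{c:scan}\ref{s2} gives
\[
p_h\,|Z'_h|\le (k-c)(2r_h+1).
\]
On the other hand, by Claim~\ref{c:ends},
\[
|Z'_h|\ge d-s-c-p_h\ge d-s-k\ge k+t-1\ge k\ge k-c .
\]
Hence either $p_h\le 2r_h$, or equality holds throughout both displays and $p_h=2r_h+1$. In the latter case
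$c=0$, $s=k-1$ and $2r_h+1=p_h=k$. Then $k$ is odd, so $k\ge3$ and $\varepsilon=2$. Since $r_h=(k-1)/2$ in this
case, it occurs for at most two indices $h$. Summing over $h$ and using $\sum_h r_h\le k-1$ proves the claim.
\end{claimproof}

\begin{claim}\label{c:tight}
We have $s=0$ and $T=t+1$.
\end{claim}
\begin{claimproof}
By Claim~\ref{c:scan}\ref{s1}, we may write $T=t+1+c+e$ with $e\ge0$. Let $g=\sum_h g_h$. For $h\in\Lambda$,
inequality~\eqref{eq:K} gives $d_{K_h}(z_h)\ge d-c-p_h-s$. For $h=1$ the term $s$ may be omitted, since
$U_1=\varnothing$. Summing the bounds of Claim~\ref{c:gain} over all paths and applying Claim~\ref{c:colors}, we
get
\[
|H|\ge T(d+1-c-s)+s+g-(2k-2+\varepsilon).
\]
Since $(t+1+c)(d+1-c)=(t+1)(d+1)+c(3k-2-c)$, comparison with~\eqref{eq:H} yields
\begin{equation}\label{eq:slack}
c(3k-2-c)+e(d+1-c-s)+g-s(t+c)<2k-2+\varepsilon .
\end{equation}
The first two terms are non-negative, because $c,s\le k-1$.

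Suppose that $s\ge1$. By Claim~\ref{c:gain}\ref{g3},
\[
g-s(t+c)\ge \ell-t-c+(s-1)(k-c)=2k-2-c+(s-1)(k-c-1).
\]
As $c(3k-2-c)\ge c$, the left side of~\eqref{eq:slack} is at least $2k-2+(s-1)(k-c-1)$. The product
$(s-1)(k-c-1)$ is non-negative, and if $\varepsilon=2$, then it equals $(k-2)(k-1)\ge2$. This
contradicts~\eqref{eq:slack}.

Thus $s=0$, and so $\varepsilon=0$. If $c\ge1$, then the first term of~\eqref{eq:slack} is at least $2k-1$. If
$e\ge1$, then the second term is at least $2k+t$. Both are impossible, so $c=e=0$.
\end{claimproof}

\begin{claim}\label{c:small}
Some loose path $P_h$ spans a component $B$ of $H$ with $|B|\le d$.
\end{claim}
\begin{claimproof}
There are $t+1$ loose paths, so by~\eqref{eq:H} one of them, say $P_h$, has at most $d$ vertices. Let $B=B_h$.

Suppose that $B$ contains a cut vertex $w$ of $K_h$, and let $B'$ be another end-block in the same component.
Claim~\ref{c:long}\ref{l1} gives a path from $w$ to $B^\circ$ and a path from $w$ to $(B')^\circ$, each with at
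least $\ell=2k+t-1$ vertices. The first lies in $B$ and the second avoids $B^\circ$, so they meet only in $w$.
Their union is a path with an end in $B^\circ$ and at least $4k+2t-3\ge d+1$ vertices, contrary to the choice of
$P_h$.

Hence $B$ is a component of $K_h$, and $P_h$ is a longest path of $B$. Since $s=0$ and $k\ge2$, we have $\nu=0$,
so no edge joins $B$ to $U_h$. Thus $B$ is a component of $H$, and $\delta(B)\ge d-k$. As
$|P_h|\le d<2(d-k)+1$, Theorem~\ref{thm:dirac} shows that $P_h$ spans $B$.
\end{claimproof}

Fix $P_h$ and $B$ as in Claim~\ref{c:small}. By~\eqref{eq:deg}, we have $|B|\ge d-k+1\ge2k$, and every
$u\in V(B)$ satisfies $|A(u)|\ge d-(|B|-1)\ge1$.

\begin{claim}\label{c:edge}
For every edge $uu'$ of $B$, the set $A(u)\cap A(u')$ is either $\varnothing$ or $[k]$.
\end{claim}
\begin{claimproof}
We have $d\ge 3k-1\ge 2k+1$. Hence $B-u$ has at least three vertices, and its minimum degree is at least
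$d-k-1\ge(d-1)/2\ge|B-u|/2$. By Theorem~\ref{thm:dirac}, it has a Hamiltonian cycle. So $B$ has a Hamiltonian
path starting with the edge $uu'$. Replace $P_h$ by this path. Since $B$ is a component of $H$, the new path
partition still has exactly $t+1$ loose paths. Now apply Claim~\ref{c:scan}\ref{s3} to it.
\end{claimproof}

Suppose that some vertex of $B$ has all $k$ colors. Every vertex of $B$ has at least one color and $B$ is
connected, so Claim~\ref{c:edge} implies that every vertex of $B$ has all $k$ colors. As $|P_h|\ge2k$, the path
$P_h$ contains $k$ disjoint edges, and these contradict~\eqref{eq:no}.

Therefore no vertex of $B$ has all the colors, and by Claim~\ref{c:edge} each set $I_i\coloneqq N_i\cap V(B)$ is
independent. For $u\in I_i$ we get $d\le|A(u)|+|B|-|I_i|$, and hence $|I_i|\le|A(u)|$. Since $A(u)$ is non-empty
for every $u\in V(B)$, it follows that
\[
|B|\le\sum_{u\in V(B)}\ \sum_{i\in A(u)}\frac1{|I_i|}=\bigl|\{i\in[k]: I_i\neq\varnothing\}\bigr|\le k .
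\]
This contradicts $|B|\ge 2k$, and Theorem~\ref{thm:main} is proved.
\end{proof}

\paragraph*{AI Disclosure.} The proof and the text of this paper were produced by an AI system.

\end{document}
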